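\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cork}{\operatorname{cork}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Plane foliations and rationality of their moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the moduli space of foliations of degree $d$ on the complex projective plane is rational for every $d\geq 3$. To a foliation we attach a skew-symmetric form on a space of odd dimension. Its kernel fibres the space of foliations in linear subspaces, and this turns stable rationality into rationality. The proof uses no machine computation.

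\noindent{\it Mathematics Subject Classification: 14E08, 14L24, 37F75.}
\end{abstract}

\section{Introduction}

The foliations of degree $d$ on $\PP^2(\C)$ form an open subset of $\PP(W)$, where $W=H^0(\PP^2,\Omega^1(d+2))$ is an irreducible $\SL_3$-module of dimension $(d+1)(d+3)$. Their moduli space is the quotient $\M_d=\PP(W)/\mathrm{PGL}_3$, which we consider up to birational equivalence. For $d\ge2$ it has dimension $d^2+4d-6$. We show that a general foliation is described, up to projective equivalence, by that many free parameters.

\begin{thm}\label{main}
The variety $\M_d$ is rational for every $d\geq3$.
\end{thm}

This is a case of the rationality problem of invariant theory (\cite{Do,Bo}). For $\SL_2$ that problem was solved by Katsylo and Bogomolov (\cite{K1,BK}). For $\SL_3$ it is open, and most work has concerned plane curves. The results of Katsylo (\cite{K2}), Shepherd-Barron (\cite{SB}), and B\"ohning, von Bothmer and Kr\"oker (\cite{BB,BBK}) give rationality outside fifteen degrees, partly by computer. A general quadratic foliation is determined by its seven singular points (\cite{GMK}), so $\M_2$ is the moduli space of seven unordered points. That space was treated by Katsylo (\cite{K3}), and we do not use it. For $d\ge3$, stable rationality of $\M_d$ follows from a theorem of Formanek (\cite{Fo}). We know of no earlier proof of rationality.

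We attach to each foliation a skew-symmetric form on an auxiliary module $U$ of odd dimension and take its kernel. This device is due to Shepherd-Barron, who used it for plane curves of degree $1$ modulo $4$ (\cite{SB}). It is a variant of the two-bundle method of \cite{BK}. In \S\ref{crit} we give a rationality criterion which does not require the kernel map to be dominant. In \S\S\ref{odd}--\ref{even} we construct a suitable $U$ for every $d\geq6$. There we show that the kernel is a line by eliminating the weights of $U$ row by row, in the spirit of Hirschowitz's \emph{m\'ethode d'Horace}. The degrees $3$, $4$ and $5$ leave little room and are treated in \S\ref{small}.

\section{Some definitions and notation}

\subsection{Modules}
Put $G=\mathrm{PGL}_3(\C)$. The sign $\sim$ means birational equivalence. The coordinates are $(x,y,z)=(x_1,x_2,x_3)$, and we write
\[\eta_i=x_i\partial_i,\qquad R=\eta_1+\eta_2+\eta_3,\qquad \one=(1,1,1).\]
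Let $T(m,c)$ be the space of polynomials of bidegree $(m,c)$ in the $x_i$ and the symbols $\partial_i$, modulo multiples of $R$. It is an irreducible $\SL_3$-module of dimension $(m+1)(c+1)(m+c+2)/2$, and every irreducible module has this form. We put $S^m=T(m,0)$. We identify $T(m,1)$ with the space of divergence-free vector fields of degree $m$ on $\C^3$.

For $\mu\in\mathbb Z^3$ and $p\in\C^3$, write $x^\mu p=x^\mu\sum p_i\eta_i$. Then
\begin{equation}\label{bracket}
[x^\mu p,\,x^{\mu'}q]=x^{\mu+\mu'}\big((p\cdot\mu')\,q-(q\cdot\mu)\,p\big).
\end{equation}
We identify $T(d,1)$ with $W$ by the equivariant map
\[x^\mu p\mapsto x^{\mu+\one}\Big((p_2-p_3)\frac{\dd x}{x}+(p_3-p_1)\frac{\dd y}{y}+(p_1-p_2)\frac{\dd z}{z}\Big).\]
The modules $W$ and $W^*$ differ by an automorphism of $\SL_3$. Hence $\M_d\sim\PP(W^*)/G$, and we work with linear forms $\theta$ on $W$.

\subsection{Quotients}
We use two known results.

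\emph{The no-name lemma} (\cite{BK,Do}). Let a linear algebraic group act on a vector bundle over an irreducible variety, and suppose the stabilizer of a general point acts trivially on its fibre. Then the bundle has a basis of invariant rational sections. (Trivialize it along a Galois multisection of the rational quotient, extend along the orbits, and apply Hilbert's Theorem 90.)

\emph{Formanek's theorem} (\cite{Fo}). Let $E\simeq\C^{18}$ be the space of pairs of $3\times3$ matrices, on which $G$ acts generically freely by conjugation. Then $\C(E)^G$ is purely transcendental over $\C$.

\subsection{Stabilizers}
Under the group $\SL_2$ acting on $(x,y)$, the module $T(m,c)$ splits into irreducible \emph{strings} of dimensions $i+j+1$, for $0\le i\le m$ and $0\le j\le c$. If the strings of a module $U$ have dimensions $\ell$, put
\[\nu_2(U)=\sum\lceil \ell/2\rceil,\qquad \nu_3(U)=\sum\lceil \ell/3\rceil.\]
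Thus
\begin{gather*}
\nu_3(S^m)=\Big\lfloor \tfrac{(m+2)(m+3)}6\Big\rfloor,\qquad \nu_3(T(m,2))=\tfrac{(m+1)(m+6)}2,\\
\nu_3(T(m,1))=\nu_3(S^m)+\nu_3(S^{m+1})-1.
\end{gather*}

\begin{lem}\label{stab}
The points of $\PP(U)$ whose stabilizer in $G$ has more than two elements form a set of dimension at most $\nu_3(U)+5$. Those fixed by an involution form a set of dimension at most $\nu_2(U)+3$.
\end{lem}

\begin{proof}
A stabilizer with more than two elements contains a semisimple element of order at least $3$, a nontrivial unipotent element, or a Klein four-group. We first bound the corresponding eigenspaces by $\nu_3(U)$.

In the first case we may assume that the element is diagonal and that the ratio of its first two eigenvalues is not $\pm1$. Along each string its eigenvalues form a geometric progression with this ratio, which gives the bound.

A unipotent element degenerates to a root element. Its fixed space therefore has dimension at most the number of strings.

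A four-group is conjugate to the diagonal one. A common eigenspace then meets only strings of one parity, each in dimension at most $\lceil\ell/2\rceil$. The strings of $T(m,c)$ can be grouped in pairs of dimensions $\ell,\ell+1$, leaving at most one string, of dimension $1$. We conclude by $\lceil(\ell+1)/2\rceil\le\lceil\ell/3\rceil+\lceil(\ell+1)/3\rceil$.

Up to $G$ only finitely many eigenspaces occur, and each is stable under a subgroup of dimension at least $2$. This proves the first claim. The second is proved in the same way, since an involution has a centralizer of dimension $4$.
\end{proof}

\section{Skew-symmetric forms and rationality}\label{crit}

\subsection{Construction and first properties}
Let $U$ be an $\SL_3$-module of odd dimension on which the centre acts by scalars. Let $B\colon\Lambda^2U\to W$ be equivariant. Each $\theta\in W^*$ gives a skew-symmetric form $\omega_\theta=\theta\circ B$ on $U$.

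\begin{defi}
For a subspace $N\subset U$, let $\cork N$ be the least dimension of the kernel of $\omega_\theta|_N$, as $\theta$ varies. We say that $\theta$ \emph{reduces} $N$ to $\ker(\omega_\theta|_N)$. If $\cork U=1$, we denote by $Y\subset\PP(U)$ the closure of the image of the map $\theta\mapsto\ker\omega_\theta$.
\end{defi}

The fibre of this map over $[u]$ is open in the linear space $\PP(B(u,U)^\perp)$. Hence $\dim Y=\dim B(u,U)$ for general $[u]\in Y$. By semicontinuity,
\begin{equation}\label{dimY}
\dim Y\geq\dim B(u,U)\qquad\text{for every }[u]\in Y.
\end{equation}
Since $Y$ is closed and invariant, it contains a highest weight line.

\begin{lem}\label{red}
If $N$ reduces to $N'$, then $\cork N\le\cork N'$. In particular, the kernel $K$ of a general $\omega_\theta$ satisfies $B(K,K)=0$. If successive reductions lead from $U$ to a line $\C u$, then $\cork U=1$ and $[u]\in Y$.
\end{lem}

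\begin{proof}
Let $N'=\ker(\omega_\theta|_N)$. The form $\omega_\theta$ is nondegenerate on a complement of $N'$ in $N$. The Schur complement of $\omega_{\theta+\varepsilon\theta'}|_N$ is $\varepsilon(\omega_{\theta'}|_{N'}+O(\varepsilon))$, which gives the inequality. If $\ker(\omega_{\theta'}|_{N'})$ is a line, then by parity $\ker(\omega_{\theta+\varepsilon\theta'}|_N)$ is also a line for small $\varepsilon\ne0$, and it tends to the former. The last claim follows by induction.
\end{proof}

\begin{rem}\label{hyp}
Let $\omega$ be a skew-symmetric form with kernel $K$, and let $\varphi\neq0$ be a linear form. If $\varphi|_K\neq0$, the kernel of $\omega$ on $\ker\varphi$ is $K\cap\ker\varphi$. If $K=0$, it is spanned by $\omega^{-1}(\varphi)$.
\end{rem}

\subsection{The criterion}

\begin{pro}\label{criterion}
Assume that $\cork U=1$ and $\dim Y>\nu_3(U)+5$. Put $f=\dim W-1-\dim Y$, so that $f\geq\dim W-\dim U$.
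\begin{itemize}
\item[(a)] If $G$ acts generically freely on $Y$, then $\M_d\sim Y/G\times\PP^f$. If moreover $d\not\equiv1\pmod3$ and $f\geq8$, then $\M_d$ is rational.
\item[(b)] If $f\geq20$, then $\M_d$ is rational.
\end{itemize}
\end{pro}

\begin{proof}
Over an open subset of $Y$ the spaces $B(u,U)^\perp$ form a vector bundle. Let $F$ be its twist by $\mathcal O(-2)$. The centre of $\SL_3$ acts trivially on $F$, and $\PP(W^*)\sim\PP(F)$ equivariantly.

(a) The first assertion is the no-name lemma. If $d\not\equiv1\pmod 3$, the centre acts nontrivially on $W$, hence on $U$. Let $G$ act on itself by translation. Then $Y\times G$ is open in the projectivization of $\mathrm{Mat}_3\otimes\mathcal O(j)$, which is a $G$-bundle for suitable $j$. So
\[Y\sim(Y\times G)/G\sim Y/G\times\PP^8,\qquad\text{and}\qquad \M_d\sim Y\times\PP^{f-8}.\]
A general linear subspace $\Lambda\subset\PP(W^*)$ of codimension $8$ meets the generic fibre over $Y$ in a linear space of dimension $f-8$. Therefore $Y\times\PP^{f-8}\sim\Lambda$.

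(b) By Lemma \ref{stab}, the stabilizer of a general point of $Y$ has order $1$ or $2$. Suppose it is generated by an involution, and let $F=F^+\oplus F^-$ be the eigenspace decomposition. Both summands are nonzero, because by Lemma \ref{stab} no involution fixes a general point of $\PP(W^*)$. Let $Q$ be the rank two bundle whose fibre is the tangent plane of $\PP^2$ at the isolated fixed point of the involution. The involution acts on $Q$ by $-1$. The no-name lemma gives nonzero equivariant rational maps $F^+\to\mathcal O$ and $F^-\to Q$. Let $Q'$ be the image of the second. Then $G$ acts generically freely on $\PP(\mathcal O\oplus Q')$, and $\PP(W^*)$ maps onto it with linear fibres of dimension at least $f-2$. Replacing $Y$ by this variety, we may assume that the action is generically free and that $f\geq18$.

By the proof of (a), we may also assume $d\equiv1\pmod3$. Then $W$ is a $G$-module. The no-name lemma gives
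\[\M_d\sim(Y\times E)/G\times\PP^{f-18}.\]
Put $k=\C(E)^G$, and twist the map $\PP(W^*)\dashrightarrow Y$ by the generic $G$-torsor of $E\dashrightarrow E/G$. By Hilbert's Theorem 90 we obtain a map from a split projective space over $k$ to the twist $Y_k$. Its fibres are linear of dimension $f$. A general $k$-linear subspace $\Lambda$ of codimension $18$ is then $k$-birational to $Y_k\times\PP^{f-18}$. Since $k(Y_k)=\C(Y\times E)^G$, we get $\C(\M_d)\simeq k(\Lambda)$. Formanek's theorem finishes the proof.
\end{proof}

\subsection{Choice of the auxiliary module}
For $d\geq6$, Theorem \ref{main} follows from the next statement, which is proved in \S\S\ref{odd}--\ref{even}.

\begin{pro}\label{table}
Let $d\geq6$. For the module $U$ below, there is a pairing $B$ such that $\cork U=1$ and $\dim Y$ satisfies the stated bound.
{\small
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
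d\bmod8&d&U&\dim Y\geq&\nu_3(U)\leq\\\hline
3,7&2b-1,\ b\ge4&T(b,1)&(b+1)^2&\frac{(b+3)^2}{3}-1\\
1&2b-1,\ b\ge5&T(b,1)\oplus S^{b-1}&(b+1)^2&\frac{3b^2+15b+14}{6}\\
5&2b-1,\ b\ge7&T(b,1)\oplus S^{b+2}&b(b+2)&\frac{3b^2+21b+32}{6}\\
0,6&2A-2,\ A\ge4&S^A&\frac{A(A+3)}2&\frac{(A+2)(A+3)}6\\
2,4&2A,\ A\ge5&T(A,2)&A^2+4A-1&\frac{(A+1)(A+6)}2
\end{array}
\]}
\end{pro}

Indeed, in every line $\dim U$ is odd, $\dim W-\dim U\geq20$, and the fourth entry exceeds the fifth by more than $5$. So Proposition \ref{criterion}(b) applies.

\section{Foliations of odd degree}\label{odd}

In this section $d=2b-1$.

\subsection{The case $b$ even}\label{beven}
Take $U=T(b,1)$ and let $B$ be the Lie bracket. The divergence-free fields commuting with the highest weight vector $z^b\partial_x$ are the fields
\[(bxg+h)\,\partial_x+k\,\partial_y+zg\,\partial_z.\]
Here $g$ and $h$ are arbitrary forms in $y,z$ of degrees $b-1$ and $b$, and $k(y,z)$ is determined by the divergence condition up to a multiple of $z^b$. They form a space of dimension $2b+2$. By semicontinuity,
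\begin{equation}\label{rk}
\dim B(u,U)\geq(b+1)^2\qquad\text{for all }u\neq0.
\end{equation}

Suppose the general kernel $K$ has dimension at least $3$. Its elements commute, by Lemma \ref{red}. Assume first that $u,v\in K$ are not everywhere parallel. Being commuting and divergence-free, they satisfy $u\times v=\nabla P$ for a nonzero homogeneous polynomial $P$. Each $w\in K$ preserves $\dd P$, so $w(P)$ is constant, hence zero. Thus $u\times w=\nabla P'$ is parallel to $\nabla P$, and Euler's identity gives $P'=cP$ with $c\in\C$. So $w-cv$ is parallel to $u$. Likewise $w-c'u$ is parallel to $v$. It follows that $w=c'u+cv$, a contradiction.

All elements of $K$ are therefore polynomial multiples of a single field of degree $b-e$, with $1\le e\le b$. The fields admitting such a factorization form a set of codimension at least $e(4b+5-3e)/2\geq2b+1$ in $U$, hence of dimension at most $(b+1)^2+1$. By \eqref{rk}, the pairs $(\theta,u)$ with $\theta$ general and $0\ne u\in\ker\omega_\theta$ then form a set of dimension at most $\dim W+1$. This contradicts $\dim K\geq3$. So $\cork U=1$, and \eqref{rk} bounds $\dim Y$.

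\subsection{The case $b\equiv1\pmod4$, $b\geq5$}
Let $U\simeq T(b,1)\oplus S^{b-1}$ be the space of all vector fields of degree $b$, and let $B$ be the bracket modulo $R$. The highest weight vectors are $z^b\partial_x$ and $z^{b-1}R$. Modulo $R$, the second acts as multiplication by $(b-1)z^{b-1}$. So the bound on $\dim Y$ will follow from \eqref{dimY} and \eqref{rk} once we know that $\cork U=1$.

The weight spaces $U_\mu=\{x^\mu p\}$ are indexed by $\mu$ with $\sum\mu_i=b-1$. The \emph{inner} weights $\mu\geq0$ form a triangle, and there $p$ is arbitrary. At an \emph{outer} weight exactly one coordinate $\mu_i$ is negative, it equals $-1$, and $p$ is a multiple of $\eta_i$. Call two weights adjacent if they differ by a root.

For each unordered pair $\{\mu,\mu'\}$ of equal or adjacent weights, choose a linear form $\theta_{\mu\mu'}$ on the weight space $\mu+\mu'$ of $W$. Put
\[\theta=\sum\varepsilon^{-2|\mu|^2-2|\mu'|^2}\theta_{\mu\mu'},\]
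where $|\cdot|$ is the Euclidean norm, and rescale $U_\mu$ by $\varepsilon^{2|\mu|^2}$. A block $\{\lambda,\lambda'\}$ with $\lambda+\lambda'=\mu+\mu'$ acquires the factor $\varepsilon^{|\lambda-\lambda'|^2-|\mu-\mu'|^2}$. The exponent is positive unless the two pairs coincide. Letting $\varepsilon\to0$, it suffices to obtain corank $1$ when only equal or adjacent weights are paired, by independent linear forms. The inequality of Lemma \ref{red} holds for this linear space of forms as well.

Attach the outer weight $(-1,j,b-j)$ to the inner weight $(0,j-1,b-j)$ for $1\le j\le b$, and attach $(-1,0,b)$ to $(0,0,b-1)$. Treat the other two sides by cyclic permutation. By \eqref{bracket}, pairing an outer weight $\mu$ with its inner weight $\mu'$ eliminates $U_\mu$ and imposes $q\cdot\mu=0$ on $U_{\mu'}$.

Each corner of the inner triangle receives three independent conditions and disappears. Every other boundary point $\mu'$ receives one condition. The remaining plane $\mu^\perp$ is eliminated by a diagonal block: for $0\ne p\in\mu^\perp\cap\mu'^\perp$ the bracket is $-(q\cdot\mu')p$, and $p\notin\C\one$.

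At an interior point $\mu$, a suitable diagonal block reduces $U_\mu$ to any prescribed line in $\mu^\perp$. The interior points form a triangle, so all but at most one can be grouped in adjacent pairs $\{\mu,\mu'\}$. For such a pair choose $0\ne p\in\mu^\perp\cap\mu'^\perp$ and $q\in\mu'^\perp\setminus\mu^\perp$. Their bracket $-(q\cdot\mu)p$ is nonzero modulo $R$, so the pair is eliminated. Hence $\cork U=1$.

\subsection{The case $b\equiv3\pmod4$, $b\geq7$}
Take $U=T(b,1)\oplus S^{b+2}$. For a divergence-free field $u=\sum u_i\partial_i$ and $h\in S^{b+2}$, the $1$-form
\[L(u,h)=\sum_i\big(b\,u_i\,\dd(\partial_ih)-(b+1)\,\partial_ih\,\dd u_i\big)\]
vanishes on $R$, so it lies in $W$. We put
\[B\big((u,h),(v,k)\big)=[u,v]+L(u,k)-L(v,h).\]

Index the weights by $a\in\mathbb N^3$ with $\sum a_i=b+2$. We write $(p,h)$ \emph{at} $a$ for the vector $(x^{a-\one}p,\,hx^a)$, where $p\cdot a=0$ and $h\in\C$. If $a_i=0$, then $p$ is a multiple of $\eta_i$. If two coordinates of $a$ vanish, then $p=0$. We often omit $a_3$. \emph{Row} $n$ is the sum of the weight spaces with $a_1+a_2=n$.

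For vectors at $a$ and $a'$, let $B_m$ be the coefficient of $x^{a+a'-\one}\dd x_m/x_m$ in $B$. By ``$B_m$ at $(i,j)$'' we mean the linear form on $W$ which extracts this coefficient when $a+a'=(i,j,\cdot)$. Put $M=2b+1$. The contribution of a field $p$ at $a$ and the scalar $1$ at $a'$ is
\begin{equation}\label{L}
L_m=(p\cdot a')\big(b\,a'_m-(b+1)(a_m-1)\big)-Mp_ma'_m .
\end{equation}
All values of $B$ below come from substituting in \eqref{bracket} and \eqref{L}.

\subsubsection{A form on each row}
For $2\le n\le b+1$ put $l=b+2-n$, and let $\omega_n$ be given by $B_3$ at $(n,n)$. On row $n$ it pairs the weight $(i,j)$ with $(j,i)$. Put $e=j-i$. In the coordinates $(p_1-p_2,\,p_3,\,h)$, the matrix of this pairing is
\begin{equation}\label{mat}
\begin{pmatrix}
\frac{2(n-1)}ne&-\frac{2l-n}n&(n-1)e\\[2pt]
\frac{2l-n}n&0&-Ml\\[2pt]
(n-1)e&Ml&0
\end{pmatrix}.
\end{equation}
Its determinant is $\frac{2(n-1)}{n}Ml(b+2)(2l-1)\,e$. If $ij=0$, the middle row and column must be deleted, and the remaining matrix is invertible. Hence $\omega_n$ is nondegenerate on row $n$ when $n$ is odd. For $n=2m$ its kernel is spanned by
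\[c_n=\big((1,-1,0),H\big)\ \text{ at }(m,m),\qquad H=\frac{2(l-m)}{Mml}.\]
Note that $(b+1)|H|<2$.

\subsubsection{Rows $0$ to $3$}
Apply $B_1$ at $(2,1)$. It involves three pairs of weights.
\begin{itemize}
\item The weight $(0,0)$ is eliminated and imposes $p_3=0$ at $(2,1)$.
\item The weights $(0,1)$ and $(2,0)$ are perfectly paired, because the two values of $L_1$ are $2b$ and $-(b+1)$.
\item The weight $(1,0)$ is eliminated and imposes $q_1=bq_3$ and $q_2-bq_3+bk=0$ on $(q,k)$ at $(1,1)$. This leaves $w=((b,-2b,1),3)$.
\end{itemize}
Next apply $B_2$ at $(1,3)$. At the weight $(0,2)$ we have
\[B_2((\eta_1,0),w)=-2(b+2),\qquad B_2((0,1),w)=-2b(b+2).\]
So in rows $0$ to $2$ only $c=(b\eta_1,-1)$ at $(0,2)$ remains.

On the remaining hyperplane of row $3$, the kernel of $\omega_3$ is spanned by
\[v=\big((4b(b-1),\,-(2b+3)(b-1),\,6),\ 7-4b^2\big)\ \text{ at }(1,2).\]
We find $B_2(c,v)=-2(b-1)(2b^3+b^2-15b-6)\neq0$. By Remark \ref{hyp}, applying $B_2$ at $(1,4)$ and then $\omega_3$ eliminates rows $0$ to $3$ entirely.

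\subsubsection{Rows $4$ to $b$}
We take these rows in increasing order, in groups $n-1,n,n+1,n+2$ with $n\equiv1\pmod4$. The last row of a group is eliminated by $\omega_{n+2}$, so consider the first three.

As an $\SL_2$-module, row $n$ has three irreducible summands. The scalars form one, of dimension $n+1$. The fields with $q=(l,l,-n)$ form another, of dimension $n-1$. The third has dimension $n+1$. Let $c=c_{2m}$ with $2m=n\pm1$. Then $B(c,\cdot)$ is nonzero on each of the first two summands. Indeed, on the scalar at $(0,n)$ we have $B_1=n(b+1)(m-1)\ne0$, and on $q$ at $(i,j)$ we have
\[B_1-B_2=(i-j)(b+2)\big(2\pm(b+1)H\big)\neq0.\]
Consider the linear forms $\theta(B(gc,\cdot))$ on row $n$, for $g\in\SL_2$ and $\theta\in W^*$. Their common kernel is a submodule containing neither of these two summands, so they span a space of dimension at least $2n$. Since $4n>3n+1$, we can choose
\[\varphi=\theta(B(gc_{n-1},\cdot)),\qquad \psi=\theta'(B(g'c_{n+1},\cdot))\]
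with $\psi(\omega_n^{-1}\varphi)\neq0$. We may take $\theta$ and $\theta'$ to pair only rows whose indices add up to $2n-1$ and $2n+1$ respectively. By Remark \ref{hyp}, the successive reductions by $g\omega_{n-1}$, $\theta$, $\omega_n$, $\theta'$ and $g'\omega_{n+1}$ eliminate the three rows.

\subsubsection{The last two rows}
Put $n=b+1$ and apply $B_1$ at $(b+2,b+1)$. It pairs $(i,j,0)$ with $(j,i-1,1)$, where $i+j=b+2$. Put $D=Mi-n^2$. Since $4D\equiv-1\pmod M$, we have $D\notin\{0,b,M\}$. The scalar and the field at $(i,j,0)$ impose on $(q,k)$ at $(j,i-1,1)$ the respective conditions
\[i(D-M)q_1+jDq_2=0,\qquad nq_1+bq_2+(b-D)k=0.\]
For $i=0$ the scalar $y^{b+2}$ is unpaired. For $i=1$ the pairing is perfect. For $i=b+2$ the scalar $y^{b+1}z$ remains. For $2\le i\le b+1$ there remains one vector $v_e=(q,k)$, where $e=i-1-j$. With $X=Me/2$, it is given by
\[q_1-q_2=X+\frac{b-1}2,\qquad q_3=(X+b)e-\frac{n^2}2,\qquad k=\frac{b(b+2)}{X+n/2}-\frac{q_1-q_2}n.\]
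Put $Z=X^2-n^2/4$. Substituting in \eqref{mat} with $l=1$ gives
\[\omega_n(v_e,v_{-e})=-\frac{(b+2)\,e}{nZ}\Big(2Z^2-b(b+2)(3b+1)Z+2b^3n^3\Big).\]
The quadratic factor has discriminant $-b^2(7b^4+6b^3-13b^2-12b-4)<0$. So $\omega_n$ reduces what is left to $\langle y^{b+2},\,y^{b+1}z,\,v_0\rangle$. Finally
\[B_1(v_0,y^{b+2})=-(b+2)\,n\,(n/2-1)\,q_2\neq0,\]
since $q_2=-i(D-M)/n$. We end with the line spanned by $y^{b+1}z$. Thus $\cork U=1$, and this line belongs to $Y$.

Now take $a'=(0,b+1,1)$ in \eqref{L}. If $a_1\geq2$, then $L_1=L_3=0$ forces $p=0$, and these fields form a space of dimension $b(b+1)$. At each of the $b$ weights with $a_1=1$ and $a_2a_3\ne0$, the form $L_3$ is nonzero. By \eqref{dimY}, $\dim Y\geq b(b+2)$.

\section{Foliations of even degree}\label{even}

\subsection{The case $d\equiv0,6\pmod8$}
Write $d=2A-2$. Take $U=S^A$ and $B(g,h)=g\,\dd h-h\,\dd g$. This vanishes only when $g$ and $h$ are proportional. By Lemma \ref{red} and \eqref{dimY}, we get $\cork U=1$ and $Y=\PP(U)$.

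\subsection{The case $d\equiv2,4\pmod8$}\label{tensors}
Write $d=2A$. Take $U=T(A,2)$ and put $\kappa=1/(A+3)$. Write $\xi_i$ for the symbol $\partial_i$, and let $\Delta=\sum\partial^2/\partial x_i\partial\xi_i$. For $w$ of bidegree $(A-1,1)$ we have $\Delta(Rw)=(A+3)w+R\Delta w$. Hence the operator
\[\nabla u=\dd u-\kappa\Big(\sum\xi_i\,\dd x_i\Big)\Delta u\]
is well defined modulo $R$. At each point, $u$ is a quadratic form on the plane $R=0$. Polarizing its discriminant gives an equivariant symmetric pairing $\langle\,,\rangle$ with values in $S^{2A+2}$. We put
\[B(u,v)=\langle u,\nabla v\rangle-\langle\nabla u,v\rangle .\]
This $1$-form vanishes on $R$, so it lies in $W$.

In the chart $z=1$, write $u=u_0\partial_x^2+u_1\partial_x\partial_y+u_2\partial_y^2$. We normalize the pairing so that $\langle u,v\rangle=2u_0v_2+2u_2v_0-u_1v_1$. We write $(\alpha,\beta,\gamma)$ \emph{at} $(s,t,r)$, where $s+t+r=A+1$, for the weight vector
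\[x^{s-1}y^{t-1}z^{r-1}(\alpha\eta_1^2+\beta\eta_1\eta_2+\gamma\eta_2^2).\]
The quadratic form must be divisible by those of $\eta_1^{1-s}$, $\eta_2^{1-t}$, $(\eta_1+\eta_2)^{1-r}$ whose exponent is positive. For two such vectors,
\[B=x^{s+s'}y^{t+t'}\Big(B_1\frac{\dd x}x+B_2\frac{\dd y}y\Big),\]
where
\begin{equation}\label{B1}
\begin{split}
B_1={}&2\big(s'-1-(1-2\kappa)(s+1)\big)\alpha\gamma'-2\big(s-1-(1-2\kappa)(s'+1)\big)\gamma\alpha'\\
&-(1-\kappa)(s'-s)\beta\beta'+2\kappa(t+t'+1)(\beta\gamma'-\gamma\beta').
\end{split}
\end{equation}
The coefficient $B_2$ is obtained by exchanging $s$ with $t$ and $\alpha$ with $\gamma$. Here ``$B_m$ at $(i,j)$'' refers to $s+s'=i$ and $t+t'=j$. Assume from now on that $A\geq5$.

\subsubsection{The weights with $t\le1$}
Apply $B_1$ at $(A+1,0)$. It is nondegenerate on the weights with $t=0$. For $1\le s\le A$ this comes from the last term of \eqref{B1}, and the two extreme vectors pair to $-A$. It also eliminates the weights with $t=-1$, and imposes
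\[\beta=\big(1+(A+2)(2s-A)\big)\alpha\qquad\text{at }t=1,\ 0\le s\le A.\]

Next apply $B_2$ at $(A,2)$, which equals
\begin{equation}\label{B2}
2\kappa(A+1)\big((\beta-2\gamma)\alpha'-\alpha(\beta'-2\gamma')\big).
\end{equation}
It eliminates the weights with $t=1$ and $1\le s\le A-1$. With $C=A(A+2)$, the vectors left at $t=1$ are
\[(1,0,0),\qquad(1,1-C,0),\qquad(1,1+C,C),\qquad(1,2,1),\]
at $s=-1,\,0,\,A,\,A+1$ respectively. Now $B_1$ at $(A,2)$ takes the value $2A$ on the outer pair and $\kappa C(A+3)(A^3+A^2-3A-1)\neq0$ on the inner pair. So all weights with $t\le1$ are eliminated. After exchanging $y$ and $z$, we are left with the weights with $s+t\le A-1$.

\subsubsection{The other weights}
\emph{Row} $k$ consists of the weights with $s+t=k$. We treat the rows in increasing order.

The form $B_1$ at $(1,0)$ eliminates row $0$ and leaves in row $1$ the vectors
\[w_1=y\partial_x^2,\qquad w_2=x\partial_x^2+(A+1)y\partial_x\partial_y,\qquad w_3=2x\partial_x\partial_y+(A+2)y\partial_y^2.\]
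Since $B_2(w_1,w_3)=-4$, the form $B_2$ at $(0,2)$ leaves only $w_2$.

On row $k\geq2$, the form $B_1+B_2$ at $(k,k)$ is
\[\omega_k=2\kappa(k+1)\big(\beta(\alpha'+\gamma')-\beta'(\alpha+\gamma)\big).\]
Its kernel has as a basis $y^k\partial_x^2$, $x^k\partial_y^2$, and the vectors $n_{s,t}=(1,0,-1)$ with $s,t\geq1$. By \eqref{B1},
\begin{gather*}
B_1(y^k\partial_x^2,x^k\partial_y^2)=2k,\qquad B_1(w_2,n_{1,1})=-4(1-2\kappa),\\
(B_1,B_2)(n_{s,t},n_{s',t'})=-4(1-\kappa)\,(s'-s,\ t'-t).
\end{gather*}

Suppose the rows before row $k$ have been reduced to at most one vector, which is $w_2$ if $k=2$ and some $n_{s,t}$ of row $k-1$ otherwise. If there is such a vector, eliminate it by a form of a single weight. We choose this form to pair it nontrivially with $n_{k/2,k/2}$ for $k$ even, and with $n_{1,k-1}$ for $k$ odd. Then apply $\omega_k$, using Remark \ref{hyp}, and finally $B_1$ at $(k,k)$. This last form pairs $y^k\partial_x^2$ with $x^k\partial_y^2$, and $n_{s,t}$ with $n_{t,s}$ for $s\ne t$. At most one vector $n_{s,t}$ of row $k$ remains. By induction, $\cork U=1$.

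\subsubsection{The dimension of $Y$}
The highest weight vector is $\partial_x^2$. The equation $B(\partial_x^2,v)=0$ reads
\[\partial_xv_2=0,\qquad \partial_xv_1=(A+1)\partial_yv_2.\]
The $v_i$ have degree at most $A+2$, and $\deg v_0\le A$ when $v_1=v_2=0$. So the space of solutions has dimension at most $2(A+3)+\binom{A+2}2$. By \eqref{dimY}, $\dim Y\geq A^2+4A-1$. This completes the proof of Proposition \ref{table}.

\section{Foliations of degree $3$, $4$ and $5$}\label{small}

\subsection{Degree $3$ and the Jouanolou foliation}
Take $U=T(2,1)$ with the Lie bracket. Let $\theta$ be the sum of the coefficients of $y^2z\partial_x$, $z^2x\partial_y$ and $x^2y\partial_z$. By \eqref{bracket}, $\omega_\theta$ pairs the plane $\{zq: q\cdot(1,1,2)=0\}$ with $\langle y^2\partial_x,\,xz\partial_y\rangle$ through the forms $q\cdot(-1,2,0)$ and $q\cdot(1,-1,1)$. These forms are independent on that plane. Together with its cyclic permutations, this gives an orthogonal summand of dimension $12$ on which $\omega_\theta$ is nondegenerate. On the remaining summand $\langle z^2\partial_x,x^2\partial_y,y^2\partial_z\rangle$, the kernel is spanned by
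\[J=z^2\partial_x+x^2\partial_y+y^2\partial_z.\]

The foliation defined by $J$ has no invariant algebraic curve (\cite{J}). If $v\in U$ commutes with $J$, then $J\times v=\nabla P$ and $J(P)=0$, as in \S\ref{beven}. So $P=0$ and $v\in\C J$. By \eqref{dimY}, $Y=\PP(U)$, which has dimension $14$. Since $\nu_2(U)=9$ and $\nu_3(U)=7$, the action on $Y$ is generically free. Proposition \ref{criterion}(a) with $f=9$ shows that $\M_3$ is rational. It also gives $\M_3\sim\M_2\times\PP^9$.

\subsection{Degree $4$}
Take $U=T(2,2)$ with the pairing of \S\ref{tensors}. The zero weight space $U_0$ is at $(1,1,1)$. Put $\ell=\beta-2\alpha-2\gamma$. On $U_0$ we have
\[5B_1=6(\ell\gamma'-\gamma\ell'),\qquad 5B_2=6(\ell\alpha'-\alpha\ell').\]
Up to permutation there are three other pairs of opposite weights:
\[\{(-1,1,3),(3,1,-1)\},\qquad\{(-1,2,2),(3,0,0)\},\qquad\{(0,1,2),(2,1,0)\}.\]
On the first two $B_1=4$, and on the third \eqref{B2} is nondegenerate. So for a general $\theta$ of weight zero, $\ker\omega_\theta$ is a general line $\C u$ of the plane $\Pi=\{\ell=0\}\subset U_0$.

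We claim that the kernel of $B(u,\cdot)$ is $\Pi$. By symmetry it suffices to test one weight in each orbit, with some $u\in\Pi$. For $u=(1,2,0)$, the value of $5B_1$ is $-8$ at $(1,-1,3)$ and $2$ at $(2,-1,2)$. At $(0,1,2)$ we have $5(B_1,B_2)=(8\beta',\,8\alpha'-4\beta')$. At $(0,0,3)$ we have $5(B_1,B_2)=4(\beta-\gamma,\,\beta-\alpha)$, which is injective as a function of $u\in\Pi$. This proves the claim, so $\dim Y\geq25$.

If $Y$ were a hypersurface, it would lie in the determinantal locus where $\dim B(u,U)\le25$. The Zariski tangent space to this locus at $u$ is
\[\{\dot u: B(\dot u,\Pi)\subset B(u,U)\}.\]
By the injectivity just noted, such a $\dot u$ has no component at $(0,0,3)$, $(0,3,0)$ or $(3,0,0)$. The tangent space thus has codimension at least $3$, a contradiction. So $Y=\PP(U)$. The action is generically free, because $\nu_2(U)=16$ and $\nu_3(U)=12$.

Let $N\subset G$ be the normalizer of the diagonal torus. Write $\mathfrak{sl}_3=\mathfrak t\oplus\mathfrak r$, with $\mathfrak t$ diagonal and $\mathfrak r$ off-diagonal. Proposition \ref{criterion}(a) and the no-name lemma give
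\[\M_4\sim\PP(U)/G\times\PP^8\sim(\PP(U)\times\mathfrak{sl}_3)/G\sim(\PP(U)\times\mathfrak t)/N.\]
The vector $(\alpha,\beta,\gamma)=(1,1,1)$ of $U_0$ spans an $N$-stable line, so an affine chart of $\PP(U)$ is an $N$-module. This module contains $\mathfrak r$, which is induced from a root. Since $N$ acts generically freely on $\mathfrak r$, we get $\M_4\sim\mathfrak r/N\times\C^{22}$. In the same way $E/G\sim\mathfrak r/N\times\C^6$. Hence $\M_4$ is rational by Formanek's theorem.

\subsection{Degree $5$}
Take $U=T(3,1)\oplus T(1,2)$, of dimension $39$. We call the elements of the two summands \emph{fields} and \emph{tensors}. For a tensor $P=\ell_1\ell_2$ and a field $v$, put
\[P\star v=\det(R,\ell_1,v)\,\ell_2+\det(R,\ell_2,v)\,\ell_1\in T(5,1),\]
and extend linearly. We define
\[B(u+P,\,v+P')=[u,v]+P\star v-P'\star u.\]

Index the weights by $a\in\mathbb N^3$ with $\sum a_i=5$. At $a$, a field is $x^{a-\one}q$ with $q\cdot a=0$, and a tensor is $x^{a-2\cdot\one}P$. We omit the monomials, and view $q$ and $P$ in $\mathfrak t=\langle\eta_1,\eta_2,\eta_3\rangle/R$ and its symmetric square. Up to permutation, the weight spaces are as follows.
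\[
\begin{array}{c|cccc}
a&(1,2,2)&(1,1,3)&(0,2,3)&(0,1,4)\\\hline
\text{fields}&\mathfrak t&\mathfrak t&\C\eta_1&\C\eta_1\\
\text{tensors}&\eta_1\mathfrak t&\C\eta_1\eta_2&\C\eta_1^2&0
\end{array}
\]
Here $\ell_1\ell_2\star q=(\ell_1\wedge q)\ell_2+(\ell_2\wedge q)\ell_1$, where $\eta_1\wedge\eta_2=\eta_2\wedge\eta_3=\eta_3\wedge\eta_1=1$. For $q\neq0$, $P\star q$ vanishes only when $P\in\C q^2$.

Let $\lambda\in\mathfrak t$ be general, and apply the form $w\mapsto w\wedge\lambda$ at $a+a'=(3,3,4)$. Up to a constant, $(P\star q)\wedge\lambda$ is the apolarity pairing of $P$ with $q\lambda$. The table then shows that the tensors inject into the dual of the fields. The fields orthogonal to all tensors form one line at each of the nine weights
\[(i,5-i,0)\quad(1\le i\le4),\qquad\qquad(i,4-i,1)\quad(0\le i\le4).\]
These lines are mutually orthogonal. So the kernel has a basis $k_a=q_a+P_a$ indexed by the nine weights, where $P_a$ is the unique tensor making $k_a$ orthogonal to all fields.

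Three of the tensors $P_a$ have poles as functions of $\lambda$.
\begin{itemize}
\item At $(1,3,1)$, the bracket of $\eta_2$ with $\eta_2$ at $(2,0,3)$ is $-\frac{21}5\eta_2$, while $\eta_1\eta_3\star\eta_2=\eta_3-\eta_1$. So $[k_{(1,3,1)}]\to[\eta_1\eta_3]$ as $\lambda\to\eta_3-\eta_1$.
\item At $(2,3,0)$, the bracket of $\eta_3$ with $\eta_2$ at $(1,0,4)$ is $3\eta_2-2\eta_3$, while $\eta_3^2\star\eta_2=-2\eta_3$. So $[k_{(2,3,0)}]\to[\eta_3^2]$ as $\lambda\to\eta_3$.
\item At $(2,2,1)$, the field $q_a$ tends to $\eta_1-\eta_2$ as $\lambda\to\eta_3$. Its bracket with $\eta_3$ at $(1,1,3)$ is then $\frac65(\eta_1-\eta_2)$, while $\eta_3\mathfrak t\star\eta_3\subset\C\eta_3$. So $P_a$ is unbounded, and its limiting direction is apolar to $\eta_3\mathfrak t$. Thus $[k_{(2,2,1)}]\to[\eta_3^2]$.
\end{itemize}
Since $\eta_1\eta_3\star\eta_3\neq0$ and $\eta_3^2\star\eta_1\neq0$, the first two limits show that
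\[B(k_{(1,3,1)},k_{(1,4,0)})\neq0,\qquad B(k_{(2,3,0)},k_{(0,4,1)})\neq0\]
for general $\lambda$. A form at $a+a'=(2,7,1)$ therefore eliminates these four vectors. By symmetry, a form at $(7,2,1)$ eliminates four more. Hence $\cork U=1$ and $[k_{(2,2,1)}]\in Y$.

Let $\lambda\to\eta_3$ in $B(k_{(2,2,1)},\cdot)$, after rescaling its restriction to the fields. By \eqref{dimY} and semicontinuity, $\dim Y$ is at least the dimension of
\[T(1,2)\star(\eta_1-\eta_2)+\eta_3^2\star T(3,1),\]
where both fixed vectors are at $(2,2,1)$. The first summand has dimension $15$. The second adds the direction $\eta_3$ at the eight weights with $a_1a_2=0$. It does so also at $(3,1,1)$ and $(1,3,1)$, since for instance $\eta_2\eta_3\star(\eta_1-\eta_2)=2\eta_2-\eta_3$. So
\[\dim Y\geq25>23=\nu_3(U)+5.\]
If the action on $Y$ is generically free, Proposition \ref{criterion}(a) applies with $f\geq9$. Otherwise Lemma \ref{stab} gives $\dim Y\le\nu_2(U)+3=26$, so $f\geq21$ and Proposition \ref{criterion}(b) applies. Thus $\M_5$ is rational, and Theorem \ref{main} is proved. \qed

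\section{Conclusion}

The kernels above attach to a general foliation a canonical curve, foliation or web of about half its degree. We showed that the resulting map is dominant for $d=3$, for $d=4$ and for $d\equiv0,6\pmod8$. Is it always dominant, and can it be read off from the singular points of the foliation? Proposition \ref{criterion} uses very little about $W$, so one may ask which other modules $T(m,c)$ admit a suitable pairing. We have found none for plane curves of even degree, and our results say nothing about sextics or octics. Finally, the Lie bracket gives skew-symmetric forms for foliations by curves of odd degree on $\PP^n(\C)$. It would be interesting to know their general kernel.

\end{document}
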